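\documentclass[3p,preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The code of a gap soliton determines its exponential instabilities in the repulsive nonlinear Schr\"odinger equation with cosine potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solitons in the first bandgap of the repulsive nonlinear Schr\"odinger equation with potential $-V_0\cos2x$ are labelled by codes in the alphabet $\{+,0,-\}$. Kizin conjectured that the stability of a two-hump soliton is decided by the parity of the number of empty wells between the humps, and asked for a rule valid for all codes. We prove such a rule. The number of positive eigenvalues equals the number of pairs of successive humps that are in phase across an odd number of empty wells, or out of phase across an even number. The rule holds at Kizin's parameters $\mu=1$, $V_0=6$. In sufficiently deep lattices it holds throughout the bandgap, except for an exponentially thin layer at the lower edge. As a lower bound, it persists along every nondegenerate family. Solitons without such pairs are linearly stable at $\mu=1$, $V_0=6$, and in deep lattices away from the middle and the upper edge of the bandgap. We also find the exact asymptotics of the instability rate for two distant humps.
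\end{abstract}

\begin{keyword}
Nonlinear Schr\"odinger equation, periodic potential, gap solitons, stability
\end{keyword}

\maketitle

\section{Introduction}

An elongated repulsive Bose--Einstein condensate in an optical lattice is modelled by the nonlinear Schr\"odinger equation (NLSE)
\begin{equation}\label{nls}
iU_t=HU+|U|^2U,\qquad H=-\partial_x^2-V_0\cos2x,\qquad V_0>0 .
\end{equation}
Real stationary modes $U=u(x)e^{-i\mu t}$ satisfy
\begin{equation}\label{main}
Du+u^3=0,\qquad D=H-\mu .
\end{equation}
Throughout the paper $\mu$ lies in the first finite bandgap of $H$. A \emph{gap soliton} is a nonzero solution of \eqref{main} that vanishes at infinity.

Alfimov and Avramenko \cite{AA} showed, under hypotheses that were checked numerically, that bounded solutions correspond to \emph{codes} $(s_n)_{n\in\mathbb Z}$ with $s_n\in\{+,0,-\}$; see also \cite{AKZ}. The symbol $s_n$ tells whether the well at $x=n\pi$ holds a positive hump, no hump, or a negative hump. The fundamental gap soliton (FGS) has the code $(+)$, where the zero tails are omitted. We write $0^m$ for $m$ successive zeros.

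Kizin \cite{K} computed the spectra of two-hump solitons, with $\mu=1$, $V_0=6$ as the main example. He conjectured that $(+0^m+)$ with odd $m$ and $(+0^m-)$ with even $m$ are exponentially unstable, and that the remaining ones have at most weak oscillatory instabilities. He observed that the instability rate decays exponentially in $m$, and asked whether a general relation links the code and stability.

The following is known about this question. Oscillatory instabilities of gap solitons were explained by resonances in \cite{PSK} and computed near the upper bandgap edge in \cite{KZA}. A link between sign patterns and exponential instabilities is discussed in \cite{Y}. For the discrete NLSE, rigorous counts exist near the anticontinuum limit \cite[Theorem 3.6]{PKF} and for distant pulses \cite{PKS}. As noted in \cite{K}, the count of \cite{PKF} predicts the parity rule after staggering. Stationary states of the discrete and continuous models are related in the semiclassical limit \cite{FS}, but the discrete model omits the higher bands. For the continuous NLSE, instability of distant multi-pulses was proved in \cite{AW,BR} by counting finitely many negative directions of the energy. In a finite bandgap there are infinitely many such directions. A topological instability criterion for gap solitons of a piecewise defined model is given in \cite{MSJ}.

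Call two successive nonzero symbols $s_n,s_{n'}$ a \emph{frustrated pair} if
\[
(-1)^ns_n=(-1)^{n'}s_{n'},
\]
and let $F$ be the number of such pairs in the code. We prove that the soliton has exactly $F$ positive eigenvalues, in the parameter ranges stated in Theorem~\ref{th1}. These ranges do not depend on the number of humps or on the distances between them. The hypotheses of \cite{AA} are not used.

Section~2 develops the counting method. Section~3 states and proves the main results, and Section~4 lists what remains open.

\section{Stability of gap solitons}

\subsection{Linear stability problem}

Linearization of \eqref{nls} at a gap soliton gives
\begin{equation}\label{spec}
L_-b=\lambda a,\qquad L_+a=-\lambda b,\qquad L_-=D+u^2,\quad L_+=D+3u^2 .
\end{equation}
This is a relatively compact perturbation of a skew-adjoint problem. Its spectrum off the imaginary axis therefore consists of isolated eigenvalues, symmetric under $\lambda\mapsto-\lambda$. The soliton is \emph{linearly stable} if there are none. It is \emph{nondegenerate} if $L_+$ is invertible.

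The $n$-th \emph{cell} is $I+n\pi$, where $I=[-\pi/2,\pi/2]$. Let $\nu_j$ and $\delta_j$, $j\ge0$, be the Neumann and Dirichlet eigenvalues of $H$ on $I$. They are the Mathieu characteristic values $a_j(V_0/2)$ and $b_{j+1}(V_0/2)$ \cite{McL}. The bands are $[\nu_j,\delta_j]$, so $\delta_0<\mu<\nu_1$. Put
\[
g=\mu-\nu_0,\qquad \vartheta=\frac{\mu-\nu_0}{\nu_1-\nu_0}.
\]
Let $\psi$ be the Dirichlet ground state on $I$, extended by zero, with $\psi(0)=1$. On $[0,\pi/2]$ it is first concave and then convex, so $0\le\psi\le1$.

The second Neumann eigenfunction, continued to $\mathbb R$, vanishes exactly at the points $n\pi$. Thus $\nu_1$ is the lowest Dirichlet eigenvalue on $[0,\pi]$. It is also the lowest eigenvalue on $[0,\pi/2]$ with the conditions $f(0)=f'(\pi/2)=0$. We call $w$ a subsolution if $Dw+w^3\le0$, and a supersolution if $Dw+w^3\ge0$. Two comparison principles will be used.
\begin{itemize}
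\item[(M)] On subintervals of $[n\pi,(n+1)\pi]$, every operator $D+q$ with $q\ge0$ obeys the maximum principle, because $\mu<\nu_1$. In particular, a subsolution lies below a supersolution if it does so at the endpoints.
\item[(T)] A subsolution cannot touch a supersolution from below at an interior point where one of the two differential inequalities is strict.
\end{itemize}
Every bounded solution satisfies $|u|\le\bar\phi$ for every positive $\pi$-periodic supersolution $\bar\phi$. Indeed, after passing to a limit of translates of $u$, the supremum $t$ of $|u|/\bar\phi$ is attained. If $t>1$, then $t\bar\phi$ is a strict supersolution, contrary to (T).

Since $\mu>\nu_0$, minimization of the energy on a half-cell gives a positive, even, $\pi$-periodic solution $\phi$. Comparison with a constant gives $\phi^2\le\mu+V_0$.

\subsection{Counting real eigenvalues}

Let $u$ be a gap soliton and put $L^\tau=D+\tau u^2$ for $\tau\ge0$. Following the classical method of broken extremals, define an operator on $\ell^2(\mathbb Z)$ by
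\[
\ip{J_\tau\alpha}{\alpha}=\min\{\ip{L^\tau f}{f}:\ f\in H^1(\mathbb R),\ f(n\pi)=\alpha_n\text{ for all }n\}.
\]
The minimizer solves $L^\tau f=0$ between the points $n\pi$. By (M), $J_\tau$ is a bounded Jacobi matrix with negative off-diagonal entries. It is continuous and strictly increasing in $\tau$, and $\ker J_\tau\cong\ker L^\tau$.

The trial function $\sum\alpha_n\psi(x-n\pi)$ gives $J_0\le(\delta_0-\mu)\|\psi\|^2<0$. Since $J_\tau-J_0$ is compact, $J_\tau$ has negative essential spectrum and finitely many positive eigenvalues. Define
\[
P=\#\{\text{positive eigenvalues of }J_3\},\qquad
G=\#\{\text{sign changes of }(-1)^nu(n\pi)\},
\]
where zero terms are skipped.

We use the discrete Sturm theorem \cite{T}. For a Jacobi matrix with negative off-diagonal entries, an eigenvector below the essential spectrum has as many sign changes as there are lower eigenvalues. Apply it to
\[
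K=-\Sigma J_1\Sigma,\qquad \Sigma=\operatorname{diag}((-1)^n),
\]
whose kernel is spanned by $(-1)^nu(n\pi)$. It follows that $J_1$ has $G$ positive eigenvalues and a simple zero eigenvalue. Monotonicity in $\tau$ gives
\begin{equation}\label{flow}
\sum_{1<\tau<3}\dim\ker L^\tau=P-G-1 .
\end{equation}

The first part of the next proposition is a bandgap version of the criterion of Jones and Grillakis \cite{J,Gr}. The use of slopes of eigenvalue curves is the graphical form of the Krein signature \cite{KM}.

\begin{proposition}\label{count}
A nondegenerate gap soliton has at least $P-G-1$ positive eigenvalues, counted with multiplicity.

Suppose that $L_+$ has no spectrum in $(-\theta,0]$ for some $\theta>g/\sqrt3$. Then there are exactly $P-G-1$ positive eigenvalues. They are semisimple and do not exceed $g/\sqrt3$. Moreover, $\ip{L_+^{-1}u}{u}>0$.
\end{proposition}

\begin{proof}
For $z\ge0$ and $1\le\tau\le3$ put $M(z,\tau)=L^\tau+zL_+^{-1}$. The eigenspace of \eqref{spec} at $\lambda>0$ is isomorphic to $\ker M(\lambda^2,1)$.

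Split $M$ into blocks by the positive and negative spectral projections $\Pi_\pm$ of $L_+$. The block $M_{--}$ is bounded and uniformly negative, so we may form
\[
S(z,\tau)=M_{++}-M_{+-}M_{--}^{-1}M_{-+}.
\]
This analytic family differs from $(L_++zL_+^{-1})\Pi_+$ by a relatively compact operator, so its essential spectrum is positive. The map $b\mapsto\Pi_+b$ identifies $\ker M$ with $\ker S$. On this kernel the forms of $\partial_\tau S$ and $\partial_zS$ are $\ip{u^2b}{b}>0$ and $\ip{L_+^{-1}b}{b}$.

Since $S(0,3)>0$, formula \eqref{flow} shows that $S(0,1)$ has exactly $P-G-1$ negative eigenvalues. Also $S(z,1)\ge2\sqrt z-2\max u^2$. Each negative eigenvalue therefore reaches zero at some $z>0$, which proves the lower bound.

Now assume the spectral condition. Let $M(z,1)b=0$ with $b\ne0$ and $z\ge0$. Put $b_\pm=\Pi_\pm b$ and $m_\pm=\ip{|L_+|^{-1}b_\pm}{b_\pm}$. Pairing the equation with $b_+-b_-$ gives
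\[
\ip{Mb_+}{b_+}=\ip{Mb_-}{b_-}\le-(\theta^2+z)m_- .
\]
On the other hand,
\[
L_-=\tfrac13L_++\tfrac23D\ge\tfrac13(L_+-2g),
\]
and $t-2g\ge-g^2/t$ for $t>0$. Hence $\ip{Mb_+}{b_+}\ge(z-g^2/3)m_+$, and
\[
(\theta^2+z)\,m_-\le(g^2/3-z)\,m_+ .
\]
It follows that $m_+>0$, that $z\le g^2/3$, and that $\ip{L_+^{-1}b}{b}=m_+-m_->0$. Thus every eigenvalue of $S(z,1)$ crosses zero upwards, and there are exactly $P-G-1$ crossings with $z>0$. The case $z=0$, $b=u$ gives the last assertion.

It remains to exclude Jordan chains. Suppose that $L_-b_1-\lambda a_1=a$ and $-L_+a_1-\lambda b_1=b$ for a real eigenvector $(a,b)$. Pair these equations with $b$ and $a$ respectively and add. This gives $\ip ab=0$, whereas $\ip ab=-\lambda\ip{L_+^{-1}b}{b}\neq0$.
\end{proof}

\subsection{Reading the count from the code}

Call $(\mu,V_0)$ \emph{admissible} if there are numbers $X_0,B>0$ and a continuous function $v\ge0$ on $I$ with the following properties.
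\begin{itemize}
\item[(A1)] $\theta:=\mu-\delta_0-3B>g/\sqrt3$.
\item[(A2)] The Neumann operator $D+3v^2$ on $I$ is positive definite.
\item[(A3)] Every solution of \eqref{main} on $I$ with $|u|\le\phi$ has one of the types
\[
0:\quad |u(0)|<X_0,\ \ u^2\le B;\qquad\qquad
\pm:\quad \pm u(0)>X_0,\ \ \max(\pm u,0)\ge v .
\]
\end{itemize}
The code of a bounded solution is the sequence of its types in the cells. Cells of type $0$ are \emph{empty}, and the others are \emph{occupied}.

\begin{lemma}\label{gap}
Let the parameters be admissible, and label the cells empty or occupied in any way. Let $q\ge0$ be bounded, with $q\le3B$ in empty cells and $q\ge3v^2$ in occupied cells. Then $D+q$ has no spectrum in $(-\theta,\theta')$, where $\theta'>0$ depends neither on $q$ nor on the labels.

The same holds with Dirichlet conditions on any finite interval $\Lambda$ made of cells. There the number of negative eigenvalues equals the number $n_0$ of empty cells.
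\end{lemma}

\begin{proof}
Let $\theta'$ be the smaller of $\nu_1-\mu$ and the lowest eigenvalue in (A2). On $\Lambda$, the translates of $\psi$ give at least $n_0$ eigenvalues not exceeding $-\theta$. Neumann decoupling of the cells gives at most $n_0$ eigenvalues below $\theta'$. The claim on $\mathbb R$ follows because every spectral point has compactly supported approximate eigenfunctions.
\end{proof}

\begin{proposition}\label{code}
At admissible parameters, gap solitons correspond bijectively to codes with a finite number $N\ge1$ of nonzero symbols. Each satisfies the spectral condition of Proposition~\ref{count}, and $P-G-1=F$.
\end{proposition}

\begin{proof}
\emph{Uniqueness and decay.} By Sch'nol's theorem \cite{BS}, a nonzero bounded solution of $(D+q)w=0$ places $0$ in the spectrum of $D+q$. The difference of two bounded solutions $u,\tilde u$ with the same code solves this equation with $q=u^2+u\tilde u+\tilde u^2$. It vanishes by Lemma~\ref{gap}.

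If the code is finite, take $q=u^2$ in empty cells and $q=0$ elsewhere. Then $D+q$ is invertible by Lemma~\ref{gap} with all cells labelled empty, and $(D+q)u$ has compact support. Sch'nol's theorem shows that $u$ equals the $H^2$ solution with this right-hand side. Conversely, a decaying solution has a finite code.

\emph{Existence.} The solution $\phi$ has type $+$, since type $0$ would contradict $D+\phi^2\ge0$. For $|\alpha|,|\alpha'|\le\phi(0)$, strict convexity of the energy gives a unique solution on $[0,\pi]$ with boundary values $\alpha,\alpha'$. It satisfies $|u|\le\phi$, and its slope $p(\alpha,\alpha')$ at $0$ is continuous and odd in $(\alpha,\alpha')$.

We have $p(X_0,\alpha')\ne0$, since otherwise even reflection would contradict (A3). The subsolution $X_0\phi/\phi(0)$ gives $p(X_0,X_0)\ge0$. Hence
\[
p(X_0,\alpha')>0\ge p(\phi(0),\alpha')\quad\text{for all }\alpha' .
\]
The solutions on neighbouring intervals join smoothly when $p(\alpha_n,\alpha_{n-1})+p(\alpha_n,\alpha_{n+1})=0$. Let $\alpha_n$ range over $[-X_0,X_0]$ or $\pm[X_0,\phi(0)]$ according to $s_n$. The Poincar\'e--Miranda theorem solves the matching equations for $|n|\le j$, with $\alpha_{\pm(j+1)}=0$. A subsequential limit as $j\to\infty$ has the required code.

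\emph{The value of $P$.} On sequences supported on empty sites, the translates of $\psi$ give $J_1\le J_3<0$. Hence $P\le N$. For a nonzero sequence supported on occupied sites, the minimizer vanishes at the centre of each empty cell. Those cells contribute nonnegatively to the form because $\mu<\nu_1$. The occupied cells contribute positively by (A2). Hence $P=N$.

\emph{The value of $G$.} Put $w_n=(-1)^nu(n\pi)$. Let $\tilde w$ be the restriction of $w$ to a maximal run of terms of one strict sign. From $Kw=0$ we get
\[
\ip{K\tilde w}{\tilde w}=\sum|K_{nn'}|w_nw_{n'}\le0,
\]
where $n$ lies in the run and $n'$ lies outside it. But $K$ is positive on sequences supported on empty sites. Every run thus contains an occupied site. So $G$ counts the sign changes of $(-1)^ns_n$ along the occupied sites, that is, $G=N-1-F$.
\end{proof}

\subsection{Excluding oscillatory instabilities}

Write $\ind$ for the number of negative directions of a Hermitian form. For $\omega>0$ consider
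\[
T_\omega[a,b]=\ip{L_+a}{a}+\ip{L_-b}{b}-2\omega\operatorname{Re}\ip ab .
\]
On a single cell, let $i_D(\omega)$ and $i_N(\omega)$ be its indices on $H^1_0$ and on $H^1$. The form increases with $u^2$. For $u=0$ its Neumann eigenvalues are
\begin{equation}\label{free}
\nu_j-\mu\pm\omega .
\end{equation}

\begin{proposition}\label{osc}
Let $u$ be a gap soliton at admissible parameters. Suppose that, for some $0<\omega_1<\omega_2$,
\begin{equation}\label{NR}
i_D(\omega_1)-i_N(\omega_2)\ge
\begin{cases}1&\text{in every empty cell},\\0&\text{in every occupied cell}.\end{cases}
\end{equation}
Then every eigenvalue of \eqref{spec} is real or purely imaginary.
\end{proposition}

\begin{proof}
First impose Dirichlet conditions on an interval $\Lambda$ made of cells, $n_0$ of them empty. Put $M_j=L_--\omega_j^2L_+^{-1}$. Completing the square gives $\ind T_{\omega_j}=n_0+\ind M_j$. Dirichlet--Neumann bracketing and \eqref{NR} then give
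\begin{equation}\label{drop}
\ind M_1-\ind M_2\ge n_0 .
\end{equation}
Suppose that $(L_-+zL_+^{-1})b=0$ with $b\neq0$ and $z=\lambda^2\notin\mathbb R$. Put $k=L_+^{-1}b$. Pairing with $b$ and taking imaginary parts gives $\ip kb=0$.

Let $X$ be $M_2$ or $L_+^{-1}$. In both cases $Xb$ is a nonzero multiple of $k$. Any negative subspace for $X$ in $k^\perp$ can be enlarged by the vector $b+tk$. Indeed, for small $t$ of a suitable phase the form on this vector is at most $-C|t|$ with $C>0$, and the cross terms are $O(t)$. Thus restriction to $k^\perp$ lowers $\ind X$ by one.

Since $M_1=M_2+(\omega_2^2-\omega_1^2)L_+^{-1}$ and the index is subadditive,
\[
\ind M_1-1\le\ind (M_1|_{k^\perp})\le(\ind M_2-1)+(n_0-1).
\]
This contradicts \eqref{drop}, so the claim holds on $\Lambda$.

To pass to $\mathbb R$, write the operator of \eqref{spec} as $\mathcal A+\mathcal B$, where $\mathcal B$ contains the terms with $u^2$. For $\operatorname{Re}\lambda\ne0$ let $R=(\mathcal A-\lambda)^{-1}$. Let $R_j$ be the corresponding Dirichlet resolvent on the cells $|n|\le j$, extended by zero. Take a smooth cutoff $\chi$ at scale $j$, equal to $1$ on $[-j,j]$ and supported in $[-2j,2j]$. Then
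\[
\chi(R_j-R)=R[\mathcal A,\chi](R_j-R)=O(1/j).
\]
Hence $\mathcal BR_j\to\mathcal BR$ in norm, locally uniformly in $\lambda$.

Take a closed disc that avoids both axes and has no eigenvalue of \eqref{spec} on its boundary. The operators $(1+\mathcal BR_j)^{-1}$ are analytic in the disc and uniformly bounded on its boundary. By the maximum principle they are uniformly bounded inside. So $1+\mathcal BR$ is invertible in the disc.
\end{proof}

\section{Results}

\begin{theorem}\label{th1}
There is a constant $V_*$ such that the following holds. Suppose that
\[
\text{\rm(a)}\quad \mu=1,\ V_0=6,\qquad\text{or}\qquad
\text{\rm(b)}\quad V_0\ge V_*,\ \ \exp(-V_0^{1/4})\le\vartheta<1 .
\]
\begin{enumerate}
\item[\rm(i)] The parameters are admissible, so gap solitons correspond bijectively to finite nonzero codes. A soliton with $F$ frustrated pairs has exactly $F$ positive eigenvalues, counted with algebraic multiplicity.
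\item[\rm(ii)] There is no other spectrum with $\operatorname{Re}\lambda>0$ in each of these situations:
\begin{itemize}
\item case {\rm(a)}, if the code contains neither of the blocks $+-$ and $-+$;
\item case {\rm(b)}, if $\vartheta<1/2$;
\item case {\rm(b)}, if $1/2+\eta\le\vartheta\le1-\eta$ and $V_0$ exceeds a constant depending only on $\eta>0$.
\end{itemize}
At all these parameters, a gap soliton is linearly stable if and only if $F=0$.
\item[\rm(iii)] Continue a soliton from {\rm(i)} along any continuous path $(\mu,V_0,u)\in\mathbb R^2\times L^\infty$ of nondegenerate solitons of the first bandgap. Every soliton on the path has at least $F$ positive eigenvalues.
\end{enumerate}
\end{theorem}

At the parameters in (ii), exactly two of the $2^N$ sign patterns on any $N$ wells are therefore stable, and they differ by an overall sign.

Sections~3.1 and 3.2 verify admissibility and \eqref{NR}. Parts (i) and (ii) then follow from Propositions~\ref{count}--\ref{osc}, since $F=0$ excludes the blocks $+-$ and $-+$.

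For (iii), the matrices $J_1$ and $J_3$ vary continuously in norm along the path and have negative essential spectrum. Their kernels have constant dimensions $1$ and $0$. So $G$ and $P$ are constant, and the first part of Proposition~\ref{count} applies.

\subsection{The case $\mu=1$, $V_0=6$}

The tables of Mathieu characteristic values \cite{McL} give, to four decimals,
\[
\nu_0=-2.8344,\quad\delta_0=-2.7854,\quad\nu_1=2.5190,\quad\delta_1=3.2769,\quad\nu_2=6.0452 .
\]
Put $c=\cos x$, $r=c^2$, $\sigma=\sin x$ and $\beta=\sqrt{0.3}$. Then $D=-\partial_x^2+5-12r$.

\medskip\noindent\emph{Step 1: an upper bound.}
For $\bar\phi=\beta(1+2r)(1+r/2)$ we have $D\bar\phi=-\frac32\beta r(1+2r)(1+4r)$. Therefore
\[
\frac{D\bar\phi+\bar\phi^3}{0.3\beta(1+2r)}
=\left(1-r-\tfrac32r^2\right)^2+\tfrac r8(20-58r+49r^2)+\tfrac54r^4+\tfrac12r^5>0 .
\]
Thus $\phi\le\bar\phi$. In Steps 2--4, $u$ is a solution on $I$ with $|u|\le\phi$, so $|u(\pm\pi/2)|\le\beta$. We may assume $X=u(0)\ge0$.

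\medskip\noindent\emph{Step 2: either $X<0.191$ or $X>1.84$.}
Let $y$ be the even solution of $Dy=0$ with $y(0)=1$. The Frobenius series $y=\sum y_n(1-c)^n$ converges for $|1-c|<2$, and
\[
(n+1)(2n+1)y_{n+1}=(n^2-7)y_n+24y_{n-1}-12y_{n-2}.
\]
To three decimals, $y_0,\dots,y_{11}$ are
\[
1,\ -7,\ 11,\ -14.2,\ 11.414,\ -8.224,\ 4.490,\ -2.243,\ 0.935,\ -0.356,\ 0.121,\ -0.037 .
\]
Their sum is below $-3.09$. By the recurrence, the tail $Z=\sum_{n\ge12}|y_n|$ satisfies
\[
Z\le\tfrac12(Z+0.037)+\tfrac2{23}(Z+0.159)+\tfrac1{23}(Z+0.515),
\]
so $Z<0.15$. Hence $y(\pi/2)<-2.9$ and $d:=\beta/|y(\pi/2)|<0.189$.

The function $\psi-y$ vanishes at $0$, is positive nearby, and satisfies $D(\psi-y)\le0$. By (M) it cannot vanish again in $I$, so $y\le\psi$.

Put $w=(X-d)\psi+dy$. Then $w(0)=X$, $w(\pm\pi/2)=-\beta$ and $w\le X\psi$. Consequently
\[
Dw+w^3\le[X^3-(1-\delta_0)(X-d)]\psi .
\]
The convex function $X^3-3.78(X-0.189)$ is negative at $0.191$ and at $1.84$. For $X$ between these values, $w$ is therefore a strict subsolution. By (M), $w\le u$ on both half-cells. Equality at $0$ contradicts (T).

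\medskip\noindent\emph{Step 3: occupied cells.}
For $w=2.4r-0.56\le1.84$ we have
\[
Dw+w^3=(w-0.8)^2(w-3.4)+0.12w-0.384<0 .
\]
Also $w(\pm\pi/2)<-\beta$. So $X>1.84$ implies $u\ge w$ by (M). Take $v=\max(w,0)$. The potential of $D+3v^2$ is $2.2-5w+3v^2>0$, which proves (A2).

\medskip\noindent\emph{Step 4: empty cells.}
Let $X<0.191$. The even and odd parts of $u$ satisfy
\[
(D+u_e^2+3u_o^2)u_e=0,\qquad (D+u_o^2+3u_e^2)u_o=0,\qquad |u_e(\tfrac\pi2)|+|u_o(\tfrac\pi2)|\le\beta .
\]
On $[0,\pi/2]$ consider $h=(20\sigma-20\sigma^3+9\sigma^5)/9$. It increases from $0$ to $1$, since $dh/d\sigma=5(2-3\sigma^2)^2/9$. Moreover,
\[
9Dh=\sigma^3(20-78\sigma^2+108\sigma^4)\ge0 .
\]
By (M), $|u_o|\le|u_o(\pi/2)|h$. Likewise $|u_e|\le|u_e(\pi/2)|h$ to the right of any zero of $u_e$.

Before the first zero of $u_e$, and as long as $u_e\le0.3$, we have $u_e''\le(12\sigma^2-6)u_e$. Since $(c^6)''=(30\tan^2x-6)c^6$, the Wronskian shows that $u_e/c^6$ is nonincreasing. Thus $u_e\le Xc^6$ up to the first zero. As $X<0.35\beta$, in all cases
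\[
|u|\le\beta(h+0.35c^6).
\]
Divide $0\le\sigma\le1$ at $3/8$, $1/2$ and $5/8$. On each piece, evaluate $h$ at the right end and $c^6$ at the left end. This bounds the last bracket by $1.074$, $1.087$, $1.090$ and $1.080$ respectively. Hence $u^2<0.36$.

So (A3) holds with $X_0=1$ and $B=0.36$. Condition (A1) holds because $\theta>2.7>3.84/\sqrt3$.

\medskip\noindent\emph{Step 5: the indices for $\omega_1=3$, $\omega_2=3.84$.}
In an empty cell, \eqref{free} gives $i_N(\omega_2)\le2$. Replacing $u^2$ by $0.36$ bounds the Dirichlet form $T_3$ above by the direct sum of the matrices
\[
\begin{pmatrix}\delta_j+0.08&-3\\-3&\delta_j-0.64\end{pmatrix}.
\]
The matrix with $j=0$ is negative definite, since $2.7\cdot3.42>9$. The matrix with $j=1$ has a negative eigenvalue, since $3.36\cdot2.64<9$. So $i_D(\omega_1)\ge3$.

In an occupied cell, test with $(a,b)=(c,3c)$. The averages of $r,r^2,r^3,r^4$ with weight $c^2$ are $\frac34,\frac58,\frac{35}{64},\frac{63}{128}$. They give $\ip{Dc}{c}=-3\|c\|^2$ and $\|\bar\phi c\|^2<3.94\|c\|^2$. Thus
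\[
T_3[c,3c]<(-48+12\cdot3.94)\|c\|^2<0,
\]
and $i_D(\omega_1)\ge1$. It remains to prove $i_N(\omega_2)\le1$ in occupied cells.

\medskip\noindent\emph{Step 6: a sharper lower bound.}
Assume that the code has no blocks $+-$ or $-+$, and let $s_0=+$. The function $u(x)+u(\pi-x)$ is positive at $0$ and $\pi$, and is annihilated by some $D+q$ with $q\ge0$. By (M), $u(\pi/2)>0$. Similarly $u(-\pi/2)>0$, and then $u>0$ on $I$.

For $\underline u=\sqrt{1.08}\,c(1+1.1r)$ we have $D\underline u+\underline u^3=\sqrt{1.08}\,c\,Q(r)$, where
\[
Q(r)=-0.6+4.48r-9.636r^2+3.9204r^3+1.43748r^4 .
\]
Write $Q(r)=Q(0.3)+Q'(0.3)(r-0.3)+Q_2(r)(r-0.3)^2$. The function $Q_2$ increases on $[0,1]$ and $Q_2(1)<-0.6$. Hence
\[
Q(r)\le-0.005+0.09|r-0.3|-0.6(r-0.3)^2<0 .
\]
If $t=\max(\underline u/u)$ exceeded $1$, the pair $\underline u,tu$ would contradict (T). So $u\ge\underline u$. Since $0.52-1.624r+1.3068r^2>0$, we obtain
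\begin{equation}\label{low}
u^2\ge0.56r+4r^2=1.78+2.28\cos2x+0.5\cos4x .
\end{equation}

\medskip\noindent\emph{Step 7: the Neumann index in occupied cells.}
Replace $u^2$ in $T_{\omega_2}$ by the right side of \eqref{low}. The resulting form splits by parity. Its even part has index at most $1$ by \eqref{free}. We show that its odd part is positive.

The potentials of $L_\pm$ become $W=W_0+W_1\cos2x+W_2\cos4x\ge-3.44$, with
\[
(W_0,W_1,W_2)=(4.34,\,0.84,\,1.5)\ \text{ for }L_+,\qquad (0.78,\,-3.72,\,0.5)\ \text{ for }L_- .
\]
Expand an odd function as $f=f_1e_1+f_3e_3+\tilde f$. Here $e_j=\sqrt{2/\pi}\sin jx$, and $\tilde f$ contains the odd harmonics $j\ge5$. Use $\|\tilde f'\|^2\ge25\|\tilde f\|^2$, and bound the cross term by $2|st|\le s^2/17+17t^2$. This gives
\begin{align*}
\int_I(f'^2+Wf^2)\ge{}&(1+W_0-\tfrac12W_1)f_1^2+(W_1-W_2)f_1f_3+(9+W_0)f_3^2\\
&-\tfrac1{68}\left[(W_2f_1+W_1f_3)^2+W_2^2f_3^2\right]+4.56\|\tilde f\|^2 .
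\end{align*}
For $L_+$ and $L_-$, the forms in $(f_1,f_3)$ are bounded below by the positive matrices
\[
A_+=\begin{pmatrix}4.88&-0.35\\-0.35&13.29\end{pmatrix},\qquad
A_-=\begin{pmatrix}3.63&-2.08\\-2.08&9.57\end{pmatrix}.
\]
The product $A_+A_-$ has trace $146.3557$ and determinant greater than $1968$. Both its eigenvalues therefore exceed $14.75>\omega_2^2$. Since also $4.56>\omega_2$, the odd part of the form is positive. This proves \eqref{NR} in case (a).

\subsection{Deep lattices}

It suffices to verify the conditions eventually along any sequence in (b) for which $V_0\to\infty$ and $\vartheta$ converges.

Put $\Omega=\sqrt{2V_0}$. Measure $x$ in units of $\Omega^{-1/2}$, $u$ in units of $\Omega^{1/2}$, and energies from $-V_0$ in units of $\Omega$. We keep the same letters. The cell becomes $|x|\le\Xi=\pi\sqrt\Omega/2$, and the potential becomes $\Omega\sin^2(x/\sqrt\Omega)$.

This potential tends locally to $x^2$ and is at least $4x^2/\pi^2$ on the cell. Functions of bounded energy are thus precompact in $L^2$. By the min--max principle, the Dirichlet and Neumann eigenvalues converge to those of the limit operator on $\mathbb R$. The same holds after adding uniformly bounded, locally convergent matrix potentials. In particular
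\[
\nu_j,\delta_j\to2j+1,\qquad \mu\to E=1+2\lim\vartheta .
\]
For $|x|\ge4$ we have $\phi''\ge\phi$, and $\phi'(\pm\Xi)=0$. Hence $\phi\le2e^{4-|x|}\max\phi$. The same bound holds for $\psi$ and for the Neumann ground state $\varphi$, normalized by $\max\varphi=1$. Since $\phi^2\le\mu$, any sequence of solutions with $|u|\le\phi$ has a subsequence converging uniformly to a decaying solution of
\begin{equation}\label{trap}
-u''+x^2u+u^3=Eu .
\end{equation}

\medskip\noindent\emph{Admissibility for $1<E\le3$.}
For a nonzero solution of \eqref{trap}, the second eigenvalue of $-\partial_x^2+x^2+u^2$ exceeds $3$. So $u$ is the ground state and has one sign.

A positive solution $\Phi$ exists by minimization. If $\Phi_1,\Phi_2$ are two of them, test each nonnegative operator $-\partial_x^2+x^2-E+\Phi_j^2$ with the other solution and add. The result is $\int(\Phi_1^2-\Phi_2^2)^2\le0$. Thus $\Phi$ is unique and even.

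Every solution in (A3) is therefore within some $\varepsilon=o(1)$ of $0$ or $\pm\Phi$. Take
\begin{equation}\label{choice}
X_0=\Phi(0)/2,\qquad B=\varepsilon^2,\qquad v=\max(\Phi-\varepsilon,0).
\end{equation}
Then $\theta/g\to1$, which gives (A1). Condition (A2) follows from $-\partial_x^2+x^2-E+3\Phi^2>0$.

\medskip\noindent\emph{Admissibility for $E=1$.}
Now \eqref{trap} has only the zero solution, so $\max\phi\to0$. The functions $\phi/\max\phi$, $\varphi$ and $\psi$ tend to $\Gamma=e^{-x^2/2}$. The identity $\int\phi^3\varphi=g\int\phi\varphi$ gives $\max\phi=O(\sqrt g)$. Hence $w=u/\sqrt g$ converges along subsequences to multiples $C\Gamma$.

By convexity, $\psi'(\pm\Xi)$ is bounded. Green's formula gives
\[
\delta_0-\nu_0=O(e^{-\Xi}),\qquad (\delta_0-\mu)\int w\psi+g\int w^3\psi=O(e^{-\Xi}).
\]
The lower bound on $\vartheta$ implies $e^{-\Xi}=o(g)$. Thus $\mu>\delta_0$ and $C^3\int\Gamma^4=C\int\Gamma^2$, so $C\in\{0,\pm2^{1/4}\}$.

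Use \eqref{choice} with $2^{1/4}\sqrt g\,\Gamma$ in place of $\Phi$ and with $\varepsilon=o(\sqrt g)$. Again $\theta/g\to1$. By first-order perturbation theory, the lowest eigenvalue in (A2) is $(2+o(1))g$.

\medskip\noindent\emph{Condition \eqref{NR} for $\vartheta<1/2$.}
Take $\omega_1=g/2$ and $g<\omega_2<\nu_1-\mu$. By \eqref{free}, $i_N(\omega_2)\le1$ in every cell. In an empty cell, $(\psi,0)$ and $(0,\psi)$ span a negative plane for $T_{\omega_1}$, because $\theta>g/2$.

In an occupied cell we need one negative direction. If $E>1$, the limit form is negative on $(t\Phi,\Phi)$ for small $t>0$, whatever the value of $\omega_1>0$. If $E=1$, then $T_{\omega_1}[\psi/4,\psi]=(-1/8+o(1))g\|\psi\|^2$.

\medskip\noindent\emph{Condition \eqref{NR} for $2<E<3$.}
Fix $3-E<\omega_1<E-1<\omega_2<2$. In empty cells the eigenvalues tend to $2j+1-E\pm\omega$. Hence $i_D(\omega_1)=3$ and $i_N(\omega_2)=2$. In occupied cells $i_D(\omega_1)\ge1$, as above.

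Consider the limit form with $u=\Phi$. On even functions its second eigenvalue at $\omega_2$ is positive, by comparison with $u=0$. On odd functions we use the dipole (Kohn) mode of a harmonic trap \cite{Kohn}. From \eqref{trap},
\[
L_+(-\Phi')=2x\Phi,\qquad L_-(x\Phi)=2(-\Phi').
\]
Since $L_+>0$, the first identity gives $-\Phi'>0$ for $x>0$. So $T_2$ has a positive null vector on the half-line with the Dirichlet condition.

A ground state of $T_2$ on the half-line can be chosen nonnegative, because $T_2[|a|,|b|]\le T_2[a,b]$. It is then not orthogonal to this null vector. Hence $T_2\ge0$ on odd functions. There we also have $T_0\ge3-E>0$, so the convex combination $T_{\omega_2}$ is positive definite.

Convergence of eigenvalues gives $i_N(\omega_2)\le1$. This completes the proof of Theorem~\ref{th1}. \qed

\subsection{The stability of in-phase and out-of-phase FGSs}

The code $(+0^m+)$ has $F=1$ exactly when $m$ is odd, and $(+0^m-)$ has $F=1$ exactly when $m$ is even. Theorem~\ref{th1} thus proves both parity conjectures of \cite{K} in its parameter ranges. We now find the instability rate. The argument is a tail-interaction calculation, like the one for lattices in \cite{PKS}.

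Fix admissible parameters and let $u_*$ be the FGS centred at $0$. Let $-\rho$ be the Floquet multiplier of $D$ in $(-1,0)$, and write $\rho=e^{-\kappa\pi}$. By asymptotic integration, there is a nonzero solution $f$ of $Df=0$ with
\[
f(x+\pi)=-\rho f(x),\qquad u_*-f=o(e^{-\kappa x})\quad(x\to+\infty).
\]
Since $f(x)$ and $f(-x)$ are independent, $f(0)f'(0)\ne0$. Put $\gamma=\ip{(D+3u_*^2)^{-1}u_*}{u_*}$. It is positive by Proposition~\ref{count}.

\begin{theorem}\label{th2}
The positive eigenvalue $\lambda_m$ of the frustrated two-hump soliton with $m$ empty wells between the humps satisfies
\[
\lambda_m^2=\frac{4f(0)f'(0)}{\gamma}\,\rho^{m+1}(1+o(1)),\qquad m\to\infty .
\]
\end{theorem}

\begin{proof}
Place the humps at $0$ and $\ell=(m+1)\pi$, the first one positive. Put $s=(-1)^{m+1}$ and $d(x)=\min(|x|,|x-\ell|)$.

Uniqueness for a given code gives $u(\ell-x)=su(x)$. Applied to limits of translates, it also shows that $u\to u_*$ locally, and that $u(x)\to0$ as $d(x)\to\infty$, uniformly in $m$. The Green function of $D$ is $O(e^{-\kappa|x-x'|})$. Estimate $u=-D^{-1}u^3$ in the supremum norm with weight $\min(e^{3\kappa d/4},j)$, and absorb the region where $u$ is small. Letting $j\to\infty$ gives $|u|\le Ce^{-3\kappa d/4}$ uniformly in $m$.

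The eigenvalue $\lambda=\lambda_m$ is simple, so its real eigenvector $(a,b)$ has a parity about $\ell/2$. Normalize it by $\|b\|^2=2\|u_*\|^2$ and put $k=L_+^{-1}b=-a/\lambda$. By Lemma~\ref{gap} and the bound $\lambda\le g/\sqrt3$, the functions $a,b,k$ are bounded in $H^2$. System \eqref{spec} can be written as
\begin{equation}\label{res}
a+ib=-(D-i\lambda)^{-1}u^2(3a+ib).
\end{equation}
Thus $a$, $b$ and their derivatives decay exponentially in $d$, uniformly in $m$.

Any local limit of $(a,b)$ is therefore a nonzero eigenvector for $u_*$. The FGS has no positive eigenvalue. Hence $\lambda\to0$ and, after a choice of sign, $b\to u_*$ locally. It follows that $\int_{-\infty}^{\ell/2}ku\to\gamma$.

The equation $L_-b=-\lambda^2k$ implies $\int_{\mathbb R}ku=0$. So $b$ and $u$ have opposite parities. Green's formula gives
\begin{equation}\label{wr}
\lambda^2\int_{-\infty}^{\ell/2}ku\,dx=(b'u-bu')(\ell/2).
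\end{equation}
The right side is exponentially small in $\ell$, so $\lambda\ell\to0$.

The Green function in \eqref{res} is built from Floquet solutions that are analytic in $\lambda$, with exponent $\kappa+O(\lambda)$. The source is $O(e^{-3\kappa d/2})$ and converges locally to $iu_*^3$. Apply dominated convergence to \eqref{res} and to $u=-D^{-1}u^3$. At $x=\ell/2$ this gives
\[
u=f(x)+sf(\ell-x)+o(e^{-\kappa\ell/2}),\qquad b=f(x)-sf(\ell-x)+o(e^{-\kappa\ell/2}),
\]
together with the differentiated formulas. Finally, $sf(\ell-x)=\rho^{m+1}f(-x)$. Since the Wronskian of $f(x)$ and $f(-x)$ is constant, the right side of \eqref{wr} equals $(4f(0)f'(0)+o(1))\rho^{m+1}$.
\end{proof}

\section{Conclusions}

In the ranges of Theorem~\ref{th1}, each frustrated pair in the code contributes exactly one positive eigenvalue. This answers the question of \cite{K} for the first bandgap in those ranges. At $\mu=1$, $V_0=6$ it settles the linear stability of every gap soliton. Theorem~\ref{th2} identifies the exponential decay observed in \cite{K}: asymptotically, each additional empty well multiplies the rate by $\sqrt\rho$.

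Several points remain open. At $V_0=6$ the exact count and stability are proved only for $\mu=1$. For other $\mu$ we obtain the lower bound along each family, up to its first degenerate point. The constant $V_*$ is not explicit.

The windows near $\vartheta=1/2$ and $\vartheta=1$ left out of part (ii) surround the values where the first band, reflected about $\mu$, meets the second or the third band. This is the resonance mechanism of \cite{PSK}. We do not decide whether oscillatory instabilities occur there. Nonlinear stability, the pulsating states reported in \cite{K}, and higher bandgaps are not treated.

\end{document}
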